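\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{palatino}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sphere}{\mathbb S}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Infinite discrete groups of isometries of closed, simply connected pseudo-Riemannian manifolds}
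\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gromov proved that the isometry group of a closed, simply connected, real-analytic pseudo-Riemannian manifold has finitely many connected components. We show that this fails for $C^\infty$ metrics. An isometry can even act on homology with infinite order: every Eichler transformation associated to the fiber class of the rational elliptic surface $M_9$ is induced by an isometry of some smooth metric on $M_9 \times (\sphere^3)^{10}$. We also show that every finitely generated, virtually abelian group is the full isometry group of a closed, simply connected, smooth pseudo-Riemannian manifold. The group $\Z$ occurs in every signature $(p,q)$ with $p, q \geq 2$ and $p+q$ large. The isometries are built from circle actions that are only locally defined or locally isometric, following Lee's construction of local de Jonqui\`eres maps.
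\end{abstract}

\section{Introduction}\label{sec:introduction}

The isometries of a closed pseudo-Riemannian manifold $(M,g)$ form a Lie group $\Isom(M,g)$. Its \emph{group of components}
\[
	\pi_0(\Isom(M,g))
\]
maps to the mapping class group of $M$, and so it acts on $H_*(M;\Z)$. This group is finite when $g$ is Riemannian, but it need not be finite when $g$ is indefinite. For example, it is $\OO(1,n)(\Z)$ for the flat Lorentzian torus $\R^{1,n}/\Z^{n+1}$.

The components in this example are distinguished by their action on $\pi_1(M)$. One of the main consequences of Gromov's theory of rigid transformation groups is that a fundamental group is needed, provided that the metric is analytic.

\begin{thm}[{Gromov \cite[Section 3.5]{gromov}}]\label{thm:gromov}
Let $M$ be a closed, simply connected, real-analytic manifold. The automorphism group of any real-analytic rigid geometric structure of algebraic type on $M$ has finitely many connected components. In particular, $\pi_0(\Isom(M,g))$ is finite for every real-analytic pseudo-Riemannian metric $g$ on $M$.
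\end{thm}

Analyticity enters through the extension of local Killing fields to all of $M$. This step is not available for smooth metrics, which leaves the following question. To our knowledge it has remained open.

\begin{ques}\label{ques:smooth}
Is $\pi_0(\Isom(M,g))$ finite for every closed, simply connected $C^\infty$ pseudo-Riemannian manifold $(M,g)$?
\end{ques}

In this paper we give a negative answer in two different ways. From now on, all metrics are $C^\infty$, and a metric of signature $(p,q)$ has $q$ negative directions.

\bigskip
\noindent
{\bf{Isometries of infinite order on homology.}} Consider the rational elliptic surface
\[
	M_9 := \CP^2 \# 9\overline{\CP^2}
\]
and let $w \in H_2(M_9;\Z)$ be the class of an elliptic fiber. As in Lee \cite{lee}, let $\Lambda_w$ denote the group of automorphisms of the intersection lattice $H_2(M_9;\Z)$ that fix $w$ and act trivially on $w^\perp/\Z\{w\}$. This group is isomorphic to $\Z^8$, and its elements are the \emph{Eichler transformations} associated to $w$.

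\begin{thm}[{\bf{Realizing Eichler transformations by isometries}}]\label{thm:homology}
Let $M = M_9 \times (\sphere^3)^{10}$. For every $h \in \Lambda_w$, there is a metric $g$ of signature $(30,4)$ on $M$ and an isometry $\Phi$ of $(M,g)$ that acts on $H_2(M;\Z) = H_2(M_9;\Z)$ by $h$.
\end{thm}

A connected group of diffeomorphisms acts trivially on homology. So Theorems \ref{thm:gromov} and \ref{thm:homology} immediately give the following.

\begin{cor}\label{cor:rigid}
Let $h \neq \Id$ in Theorem \ref{thm:homology}. The isometry, affine, conformal, and projective groups of $(M,g)$ all have infinitely many components. No nonzero power of $\Phi$ is homotopic to an automorphism of a real-analytic rigid geometric structure of algebraic type.
\end{cor}

\bigskip
\noindent
{\bf{Prescribing the isometry group.}} By Theorem \ref{thm:gromov}, an analytic metric without Killing fields on a closed, simply connected manifold has only finitely many isometries. Our next two theorems show how far this is from the smooth case.

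\begin{thm}[{\bf{Virtually abelian isometry groups}}]\label{thm:groups}
For every finitely generated, virtually abelian group $\Gamma$, there is a closed, simply connected pseudo-Riemannian manifold $(M,g)$ with $\Isom(M,g) \cong \Gamma$.
\end{thm}

\begin{thm}[{\bf{Infinite cyclic isometry groups}}]\label{thm:signatures}
There is an integer $n_0$ with the following property. If $p, q \geq 2$ and $p + q \geq n_0$ then there is a closed, simply connected pseudo-Riemannian manifold $(M,g)$ of signature $(p,q)$ with $\Isom(M,g) \cong \Z$.
\end{thm}

In large dimensions, the only indefinite signature not covered by Theorem \ref{thm:signatures} is the Lorentzian one. Our construction needs totally isotropic $2$-planes, and we do not answer Question \ref{ques:smooth} for Lorentzian metrics.

The method comes from Lee's realization of groups of Eichler transformations by diffeomorphisms of rational $4$-manifolds \cite[Section 3.1]{lee}. Over an annulus in the base of a conic bundle, she writes the de Jonqui\`eres involution as a rotation in a fiberwise circle action, and then lets the angle of rotation vary across the annulus. The circle action does not extend over the manifold, but the resulting diffeomorphism does. For a metric, a locally defined isometric circle action that does not extend is exactly what analyticity and simple connectivity forbid. We therefore look for metrics that are preserved by maps of this kind. Such a map may be the identity on an open set, which is impossible for a nontrivial isometry. We remove this obstacle by coupling it to rotations of auxiliary $3$-spheres, with angles chosen so that the derivative of the total angle is skew-adjoint.

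\bigskip
\noindent
{\bf{Related work.}} See D'Ambra--Gromov \cite{dambra--gromov} for an account of the analytic theory. D'Ambra \cite{dambra} used it to prove that a closed, simply connected, analytic Lorentzian manifold has a compact isometry group. She also gave an analytic example of signature $(7,2)$ whose isometry group is noncompact. That example is the closest predecessor of ours, and the isometric flows of Section \ref{sec:model} are a variant of it. Its isometry group has finitely many components by Theorem \ref{thm:gromov}.

Work on removing the analyticity hypothesis has concentrated on Lorentzian metrics, where the known results are positive. Zeghib \cite{zeghib} showed that a noncompact isometry group produces a lightlike geodesic foliation of codimension one. Piccione--Zeghib \cite{piccione--zeghib} treated metrics with a somewhere timelike Killing field, and Frances \cite{frances} treated dimension $3$.

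The fiberwise translations by smooth sections used in Section \ref{sec:homology} were studied by Farb--Looijenga \cite{farb--looijenga}. The strategy of realizing a group by breaking the symmetry of a larger one with invariant functions is standard for compact groups; see Saerens--Zame \cite{saerens--zame} and Bedford--Dadok \cite{bedford--dadok}.

\bigskip
\noindent
{\bf{Organization of the paper.}} Section \ref{sec:tools} contains a criterion for a rotation by a variable angle to be an isometry, two constructions of metrics, and the facts we need about $M_9$. We prove Theorem \ref{thm:homology} in Section \ref{sec:homology}, and Theorems \ref{thm:groups} and \ref{thm:signatures} in Section \ref{sec:groups}. These last two sections are independent of each other.

\section{Torus actions, metrics, and elliptic fibrations}\label{sec:tools}

Write $\T^r = \R^r/\Z^r$. The \emph{generators} of a $\T^r$-action are the vector fields corresponding to the standard basis of $\R^r$. For a bivector field $\Pi$ and a function $f$, let $\Pi(f)$ denote the vector field $\Pi(df, \cdot)$.

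\subsection{Rotations by a variable angle}

\begin{lem}\label{lem:shear}
Let $\T^r$ act isometrically on a pseudo-Riemannian manifold $(U,g)$ with generators $\xi_1, \dots, \xi_r$. Let $\theta = (\theta^1, \dots, \theta^r): U \to \R^r$ be smooth and $\T^r$-invariant. Suppose that there is a skew-symmetric matrix of functions $(c_{ab})$ such that
\[
	\nabla \theta^b = \sum_a c_{ab}\, \xi_a \qquad \text{ for all } b.
\]
Then $z \mapsto \theta(z)\cdot z$ is an isometry of $(U,g)$.
\end{lem}
\begin{proof}
Since $\theta$ is invariant, the maps $z \mapsto (t\theta(z))\cdot z$ form the flow of $V = \sum_b \theta^b\xi_b$. Write $\xi_b^\flat = g(\xi_b, \cdot)$. Each $\xi_b$ is a Killing field, so
\[
	\mathcal L_V g = \sum_b \left(d\theta^b \otimes \xi_b^\flat + \xi_b^\flat \otimes d\theta^b\right) = \sum_{a,b} c_{ab}\left(\xi_a^\flat \otimes \xi_b^\flat + \xi_b^\flat \otimes \xi_a^\flat\right) = 0. \qedhere
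\]
\end{proof}

\subsection{Metrics on $X \times (\sphere^3)^k$}

Give $\sphere^3$ the round metric in which Hopf circles have length $1$, and give $P_k := (\sphere^3)^k$ the product metric. The Hopf actions define a free, isometric $\T^k$-action on $P_k$ with orthonormal generators $\xi_1, \dots, \xi_k$. We specify a metric by its \emph{cometric}, the dual symmetric form on the cotangent bundle. The cometric of $P_k$ is
\[
	G_P = \sum_a \xi_a \otimes \xi_a + G_P^\perp,
\]
where $G_P^\perp$ is the cometric of the orthogonal complement of the $\T^k$-orbits.

Let $X$ be a manifold with vector fields $Z_1, \dots, Z_k$ and a section $B$ of $\Sym^2 TX$. On $X \times P_k$, define
\begin{equation}\label{eqn:cometric}
	G := G_P + \sum_a \left(Z_a \otimes \xi_a + \xi_a \otimes Z_a\right) + B.
\end{equation}

\begin{lem}\label{lem:cometric}
Suppose that $\sum_a Z_a \otimes Z_a - B$ is positive definite on $T^*X$. Then $G$ is the cometric of a $\T^k$-invariant metric of signature $(3k, \dim X)$ on $X \times P_k$. The gradient of a function $f$ pulled back from $X$ is
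\begin{equation}\label{eqn:gradient}
	\nabla f = \sum_a (Z_a f)\, \xi_a + B(df, \cdot).
\end{equation}
\end{lem}
\begin{proof}
Completing the square gives
\[
	G = \sum_a (\xi_a + Z_a) \otimes (\xi_a + Z_a) + G_P^\perp - \Big(\sum_a Z_a \otimes Z_a - B\Big).
\]
The three terms are definite cometrics on three complementary subbundles of $T(X\times P_k)$, of ranks $k$, $2k$, and $\dim X$. This gives the signature. Every term of (\ref{eqn:cometric}) is $\T^k$-invariant, and (\ref{eqn:gradient}) holds because $df$ vanishes on $TP_k$.
\end{proof}

\subsection{Breaking symmetry with warped products}

\begin{defn}
A subgroup $\Gamma \leq \Isom(M,g)$ is \emph{cut out by} smooth functions $u_1, \dots, u_\ell: M \to \R$ if
\[
	\Gamma = \{\varphi \in \Isom(M,g) : u_i \circ \varphi = u_i \text{ for all } i\}.
\]
\end{defn}

\begin{lem}\label{lem:warp}
Let $(M,g)$ be closed and connected, and let $\Gamma \leq \Isom(M,g)$ be cut out by $u_1, \dots, u_\ell$. Choose integers $d_i \geq 2$ and signs $e_i = \pm 1$. Then $M \times \sphere^{d_1} \times \dots \times \sphere^{d_\ell}$ has a metric with isometry group $\Gamma$. Its signature is obtained from that of $g$ by adding $d_i$ directions of sign $e_i$ for each $i$.
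\end{lem}
\begin{proof}
After adding constants, assume that all $u_i$ are positive. Riemannian metrics with trivial isometry group are dense on any closed manifold of dimension at least $2$ (Ebin \cite{ebin}). So $\sphere^{d_i}$ has such a metric $\gamma_i$ with positive Ricci curvature. For $t > 0$, let
\[
	g_t := g + \sum_{i=1}^\ell e_i\, t^{2i} u_i^2\, \gamma_i.
\]
By the curvature formulas for multiply warped products (Dobarro--\"Unal \cite{dobarro--unal}), the Ricci endomorphism of $g_t$ preserves $TM$ and each $T\sphere^{d_i}$. Its restrictions to these subbundles are
\[
	\Ric_g - \sum_j \frac{d_j}{u_j}\, \nabla(\nabla u_j) \qquad \text{ and } \qquad \frac{e_i}{t^{2i}u_i^2}\, \Ric_{\gamma_i} + b_i \Id
\]
respectively, where $b_i$ is a function on $M$ that does not depend on $t$.

By compactness, the complex eigenvalues on $TM$ are bounded independently of $t$. For small $t$, the absolute values of the eigenvalues on $T\sphere^{d_i}$ lie between two fixed positive multiples of $t^{-2i}$. Fix $t$ so small that these $\ell + 1$ ranges of absolute values are pairwise disjoint. Then every isometry of $g_t$ preserves each of the $\ell+1$ subbundles. Since the factors are connected, it is a product $\varphi \times \varphi_1 \times \dots \times \varphi_\ell$ of diffeomorphisms.

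Such a product is an isometry if and only if $\varphi^*g = g$ and
\[
	u_i(\varphi(x))^2\, \varphi_i^*\gamma_i = u_i(x)^2\, \gamma_i \qquad \text{ for all } i \text{ and all } x \in M.
\]
Comparing the volumes of the two sides shows that this condition is equivalent to $u_i \circ \varphi = u_i$ and $\varphi_i^*\gamma_i = \gamma_i$ for all $i$. Hence the isometries of $g_t$ are the maps $\varphi \times \Id \times \dots \times \Id$ with $\varphi \in \Gamma$.
\end{proof}

\subsection{Translations of the rational elliptic surface}\label{sec:elliptic}

Realize $M_9$ as the blowup of $\CP^2$ at the base points of a generic pencil of cubics. The resulting elliptic fibration $\pi: M_9 \to \CP^1$ has twelve singular fibers, each irreducible with one node. Choose an exceptional curve as the zero section $o$, and let $M_9^\#$ be the complement of the twelve nodes.

The map $M_9^\# \to \CP^1$ is a holomorphic family of connected abelian groups, which are elliptic curves or copies of $\C^\times$. The group law extends to a holomorphic action $M_9^\# \times_{\CP^1} M_9 \to M_9$ (Deligne--Rapoport \cite[II.2.7]{deligne--rapoport}). Hence every smooth section $s$ of $M_9^\#$ defines a diffeomorphism
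\[
	\tau_s: M_9 \to M_9, \qquad x \mapsto s(\pi(x)) + x,
\]
and homotopic sections define isotopic diffeomorphisms. The Lie algebras of the fibers form a line bundle over $\CP^1$. The fiberwise exponential map is a surjective local diffeomorphism from this line bundle to $M_9^\#$.

The next lemma is well known; see also \cite{farb--looijenga}.

\begin{lem}\label{lem:mw}
The map $s \mapsto (\tau_s)_*$ is an isomorphism from the group of holomorphic sections of $\pi$ to $\Lambda_w$, and both groups are isomorphic to $\Z^8$.
\end{lem}
\begin{proof}
All fibers are irreducible and all classes in $H_2(M_9;\Z)$ are algebraic. So by Shioda \cite[Theorem 1.3]{shioda}, the map $s \mapsto [s] - [o]$ is an isomorphism from the group of holomorphic sections to $w^\perp/\Z\{w\} \cong \Z^8$. The map $(\tau_s)_*$ fixes $w$ and sends $[s'] - [o]$ to $[s' + s] - [s]$, which is congruent to $[s'] - [o]$ modulo $w$. Hence $(\tau_s)_* \in \Lambda_w$. It determines $s$ because $(\tau_s)_*[o] = [s]$.

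Given $h \in \Lambda_w$, choose $s$ so that $[s] \equiv h[o]$ modulo $w$, and let $h' = (\tau_s)_*^{-1} \circ h$. Then $h'[o] = [o] + jw$ for some $j \in \Z$, and comparing self-intersections gives $j = 0$. For $e \in w^\perp$, the class $h'(e) - e$ is a multiple of $w$ that is orthogonal to $[o]$, so it is zero. Therefore $h' = \Id$.
\end{proof}

Over a disk $D \subseteq \CP^1$ of regular values, a basis of the period lattice identifies $\pi^{-1}(D)$ with $D \times \T^2$ as a smooth family of groups. We call this a \emph{flat chart} and denote the generators of its $\T^2$-action by $\partial_1, \partial_2$. Two flat charts differ by a locally constant automorphism of $\T^2$. These local torus actions take the place of the local circle actions of \cite{lee}.

\section{Theorem \ref{thm:homology}: realizing elements of $\Lambda_w$ by isometries}\label{sec:homology}

Fix $h \in \Lambda_w$ and write $X = M_9$. Let $X^\circ \subseteq X$ be the union of the regular fibers, and let $\mathcal V = \ker d\pi$ be the vertical bundle of $X^\circ$. The proof has four steps.
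\begin{enumerate}[(1)]
\item Represent $h$ by a translation $\tau_s$ that is the identity near the singular fibers.
\item Construct angles $\theta: X \to \R^{10}$ and vector fields $Z_1, \dots, Z_{10}$ on $X$ such that the matrix $(Z_a\theta^b)$ is skew-symmetric.
\item Construct a tensor $B$ that accounts for $\tau_s$, and obtain a metric from Lemma \ref{lem:cometric}.
\item Show that $\Phi(x,y) = (\tau_s(x), \theta(x)\cdot y)$ is an isometry, using different torus actions on different open sets.
\end{enumerate}

\subsection{Step 1: Cutting off the translation}

By Lemma \ref{lem:mw}, there is a holomorphic section $s_0$ with $(\tau_{s_0})_* = h$. On a small disk around each singular value, write $s_0 = \exp(\sigma)$ for a section $\sigma$ of the bundle of Lie algebras. Replace $s_0$ on this disk by $\exp(\beta\sigma)$, where $\beta$ is a smooth function equal to $0$ near the center and to $1$ near the boundary. The result is a smooth section $s$ homotopic to $s_0$, so
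\[
	(\tau_s)_* = h.
\]

Around the singular values, choose disjoint coordinate disks $\{\lvert \zeta \rvert \leq 7\}$ on which $s = o$. Define $r: \CP^1 \to [0,7]$ by $r = \lvert \zeta \rvert$ on these disks and $r = 7$ elsewhere. Choose smooth functions $\varepsilon, \kappa: \CP^1 \to [0,1]$ with
\[
	\varepsilon = \begin{cases} 1 & \text{ if } r \leq 2, \\ 0 & \text{ if } r \geq 3, \end{cases}
	\qquad\qquad
	\kappa = \begin{cases} 0 & \text{ if } r \leq 4, \\ 1 & \text{ if } r \geq 5. \end{cases}
\]
We regard functions on $\CP^1$ also as functions on $X$ and on $X \times P_{10}$.

\subsection{Step 2: Constructing $\theta$ and $Z_1, \dots, Z_{10}$}

\begin{lem}\label{lem:bivectors}
There is a complement $\mathcal H$ to $\mathcal V$ in $TX^\circ$, together with nowhere zero sections $\Pi_{\mathcal H}$ of $\bigwedge^2\mathcal H$ and $\Pi_{\mathcal V}$ of $\bigwedge^2\mathcal V$, such that
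\begin{enumerate}[(a)]
\item $\Pi_{\mathcal H} + \Pi_{\mathcal V}$ extends to a nondegenerate bivector field $\Pi$ on $X$, and \label{lem:bivectors-extend}
\item $\mathcal H$, $\Pi_{\mathcal H}$, and $\Pi_{\mathcal V}$ are $\T^2$-invariant in every flat chart contained in $\{r > 2\}$. \label{lem:bivectors-invariant}
\end{enumerate}
\end{lem}
\begin{proof}
Any complement $\mathcal H$ is identified with $\pi^*T\CP^1$ by $d\pi$. Consider triples consisting of a complement, a positive section of $\pi^*\bigwedge^2T\CP^1$, and a positive section of $\bigwedge^2\mathcal V$, where positivity refers to the complex orientations. Such triples can be combined by partitions of unity.

A K\"ahler form on $X$ gives one triple: take $\mathcal H$ orthogonal to $\mathcal V$, and take the two components of the dual bivector field. A second triple is given in oriented flat charts $D \times \T^2$ by $\mathcal H = TD$, a fixed positive bivector field on $\CP^1$, and $\partial_1 \wedge \partial_2$. Use the first triple where $r \leq 1$ and the second where $r \geq 2$, and interpolate in between.
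\end{proof}

Choose an embedding $(\theta^1, \theta^2, \theta^3): \CP^1 \to \R^3$. By Whitney's theorem, there is an immersion $(u^4, \dots, u^{10}): X \to \R^7$. Set $u^1 = u^2 = u^3 = 0$, and define
\begin{align*}
	\theta^a &:= \varepsilon u^a && \text{ for } 4 \leq a \leq 10, \\
	Z_a &:= \Pi_{\mathcal H}(\theta^a) + (1 - \kappa)\, \Pi_{\mathcal V}(u^a) && \text{ for } 1 \leq a \leq 10.
\end{align*}
Since $\varepsilon, \theta^1, \theta^2, \theta^3$ are constant on the fibers of $\pi$,
\begin{equation}\label{eqn:vertical}
	d\theta^a|_{\mathcal V} = \varepsilon\, du^a|_{\mathcal V} \qquad \text{ for all } 1 \leq a \leq 10.
\end{equation}
In particular, $Z_a = \Pi(\theta^a)$ where $0 < r < 2$. So $Z_a$ extends smoothly over the singular fibers by Lemma \ref{lem:bivectors}\ref{lem:bivectors-extend}.

The vertical part of $Z_a$ is defined using $u^a$ rather than $\theta^a$. This keeps it from vanishing where the rank of $d\theta$ drops from $4$ to $2$. The next lemma shows that skew-symmetry survives this change.

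\begin{lem}\label{lem:skew}
The matrix $(Z_a\theta^b)$ is skew-symmetric at every point of $X$.
\end{lem}
\begin{proof}
By (\ref{eqn:vertical}), on the dense set $X^\circ$ we have
\[
	Z_a\theta^b = \Pi_{\mathcal H}(d\theta^a, d\theta^b) + (1-\kappa)\,\varepsilon\, \Pi_{\mathcal V}(du^a, du^b). \qedhere
\]
\end{proof}

\subsection{Step 3: Constructing the metric}

In a flat chart $D \times \T^2$, lift $s$ to a map $(s^1, s^2): D \to \R^2$ and let $Y_i := \Pi_{\mathcal H}(s^i)$. Changing the lift adds constants to the $s^i$. Changing the chart transforms the $s^i$ and the $\partial_i$ by dual, locally constant matrices. Hence $\sum_i Y_i \otimes \partial_i$ is a well-defined tensor on $X^\circ$, and it vanishes where $r < 6$.

Choose a smooth family of translation-invariant Riemannian metrics on the regular fibers, and let $K$ be the dual section of $\Sym^2\mathcal V$. For a constant $C > 0$, let
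\[
	B := \sum_{i=1}^2 \left(Y_i \otimes \partial_i + \partial_i \otimes Y_i\right) - C\kappa K.
\]
This tensor vanishes where $0 < r < 4$, so it extends smoothly by zero to $X$.

\begin{lem}\label{lem:positive}
If $C$ is large enough then $\sum_a Z_a \otimes Z_a - B$ is positive definite on $T^*X$.
\end{lem}
\begin{proof}
Where $r < 2$, we have $B = 0$ and $Z_a = \Pi(\theta^a)$. These vector fields span $TX$ there because $\theta$ is an immersion on this set and $\Pi$ is nondegenerate.

On $X^\circ$, the fields $Z_1, Z_2, Z_3$ span $\mathcal H$ and the fields $\Pi_{\mathcal V}(u^a)$ span $\mathcal V$. The value of our quadratic form on a covector $\eta$ is
\[
	Q(\eta) = \sum_a \eta(Z_a)^2 - 2\sum_i \eta(Y_i)\,\eta(\partial_i) + C\kappa\, K(\eta,\eta).
\]
Where $0 < r < 6$, the middle term is zero and so $Q(\eta) \geq 0$. If $Q(\eta) = 0$ then $\eta$ vanishes on every $Z_a$, and in particular on $\mathcal H$. It then vanishes on $\mathcal V$ as well: use the first term if $\kappa < 1$ and the last term if $\kappa = 1$. So $\eta = 0$.

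Finally, $\kappa = 1$ on the compact set $\{r \geq 5\}$. Fix any norms on $\mathcal H^*$ and $\mathcal V^*$. There are constants $c_1, c_2 > 0$, independent of $C$, such that on this set
\[
	Q(\eta) \geq c_1 \lVert \eta|_{\mathcal H} \rVert^2 - c_2 \lVert \eta|_{\mathcal H} \rVert\, \lVert \eta|_{\mathcal V} \rVert + Cc_1 \lVert \eta|_{\mathcal V} \rVert^2.
\]
The right side is positive definite once $4Cc_1^2 > c_2^2$.
\end{proof}

Fix such a $C$. Let $g$ be the metric on $M = X \times P_{10}$ with cometric (\ref{eqn:cometric}). By Lemma \ref{lem:cometric}, it has signature $(30,4)$.

\subsection{Step 4: The isometry $\Phi$}

\begin{proof}[Proof of Theorem \ref{thm:homology}]
Define a diffeomorphism of $M = X \times P_{10}$ by
\[
	\Phi(x,y) := (\tau_s(x),\, \theta(x)\cdot y).
\]
The projection $M \to X$ is an isomorphism on $H_2$ because $P_{10}$ is $2$-connected. Since $\Phi$ covers $\tau_s$, it acts on $H_2(M;\Z)$ by $h$. We check that $\Phi$ preserves $g$ on each member of a cover of $M$ by $\Phi$-invariant open sets.

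First consider $U = \{r < 6\} \subseteq M$. Here $\tau_s = \Id$, so $\Phi$ is the rotation by $\theta$ in the isometric $\T^{10}$-action. Moreover, $B = -C\kappa K$ on $U$. By (\ref{eqn:vertical}) and the identity $\kappa\varepsilon = 0$, we get $B(d\theta^b, \cdot) = 0$ for all $b$. So (\ref{eqn:gradient}) reads
\[
	\nabla\theta^b = \sum_a (Z_a\theta^b)\,\xi_a,
\]
and $\Phi|_U$ is an isometry by Lemmas \ref{lem:shear} and \ref{lem:skew}.

Next consider $U = \pi^{-1}(D) \times P_{10}$, where $D$ is a disk contained in $\{r > 5\}$, and fix a flat chart over $D$. Here $\varepsilon = 0$ and $\kappa = 1$, so $\theta^a = 0$ and $Z_a = 0$ for all $a \geq 4$. By Lemma \ref{lem:bivectors}\ref{lem:bivectors-invariant}, the fields $Z_1, Z_2, Z_3, Y_1, Y_2$ are $\T^2$-invariant, and so is $K$ by its definition. Therefore
\[
	\xi_1,\ \xi_2,\ \xi_3,\ \partial_1,\ \partial_2
\]
generate an isometric $\T^5$-action on $U$. The map $\Phi|_U$ is the rotation in this action by the invariant angle $(\theta^1, \theta^2, \theta^3, s^1, s^2)$. For any function $f$ pulled back from $D$, equation (\ref{eqn:gradient}) reads
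\[
	\nabla f = \sum_{a=1}^3 \Pi_{\mathcal H}(d\theta^a, df)\,\xi_a + \sum_{i=1}^2 \Pi_{\mathcal H}(ds^i, df)\,\partial_i.
\]
As $f$ runs through $\theta^1, \theta^2, \theta^3, s^1, s^2$, the coefficients form a skew-symmetric $5 \times 5$ matrix. So $\Phi|_U$ is an isometry by Lemma \ref{lem:shear}.
\end{proof}

\section{Theorems \ref{thm:groups} and \ref{thm:signatures}: prescribing the isometry group}\label{sec:groups}

Let the symmetric group $S_m$ act on $\Z^m$ by permuting coordinates. Both theorems will follow from Lemma \ref{lem:warp} and the next proposition.

\begin{prop}\label{prop:cut-out}
Let $m \geq 1$ and let $\Gamma \leq \Z^m \rtimes S_m$ be any subgroup. There is a metric $g$ of signature $(9m, 2m)$ on $M = (\sphere^2)^m \times P_{3m}$ such that some subgroup of $\Isom(M,g)$ isomorphic to $\Gamma$ is cut out by finitely many functions.
\end{prop}

Let $\Gamma_0 := \Gamma \cap \Z^m$, let $\Gamma_1 := \R\Gamma_0 \cap \Z^m$ be its saturation, and let $N := [\Gamma_1 : \Gamma_0]$. Both $\Gamma_0$ and $\Gamma_1$ are normalized by $\Gamma$. Choose an embedding $\iota = (\iota^1, \iota^2, \iota^3): \sphere^2 \to \R^3$ such that for each pair
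\begin{equation}\label{eqn:faces}
	(j,t) \in \left\{(1,0),\ (2,0),\ (3,0),\ (3,1),\ (3,\sqrt 2),\ (3, \tfrac 1N)\right\}
\end{equation}
there is an open disk $D_{j,t} \subseteq \sphere^2$ on which $\iota^j \equiv t$. For instance, take disjoint small disks in these planes, thicken each on one side to a ball, join the balls by tubes to form a single smooth ball, and take its boundary.

The proof has three steps.
\begin{enumerate}[(1)]
\item Construct $g$ together with a group of isometries $H \cong (\R \times \T^3)^m \rtimes S_m$.
\item Show that $H$ is cut out by finitely many functions.
\item Use further functions, supported over the disks $D_{j,t}$, to cut $H$ down to $\Gamma$.
\end{enumerate}

\subsection{Step 1: Constructing the metric and the group $H$}\label{sec:model}

Let $X = (\sphere^2)^m$ and $k = 3m$. Fix a nowhere zero bivector field on $\sphere^2$, and let $\Pi$ be the sum of its $m$ copies on $X$. Define
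\[
	\theta: X \to (\R^3)^m = \R^k, \qquad \theta(x_1, \dots, x_m) = (\iota(x_1), \dots, \iota(x_m)),
\]
and let $Z_a := \Pi(\theta^a)$ and $B := 0$. The $Z_a$ span $TX$, so Lemma \ref{lem:cometric} gives a metric $g$ of signature $(9m, 2m)$ on $M = X \times P_k$. The group $S_m$ acts isometrically on $M = (\sphere^2 \times P_3)^m$ by permuting factors.

For a smooth map $A: X \to \R^k$, let $\varphi_A(x,y) := (x, A(x)\cdot y)$.

\begin{lem}\label{lem:gauge}
The map $\varphi_A$ is an isometry if and only if there are constants $\lambda_i \in \R$ and $c_i \in \R^3$ with
\begin{equation}\label{eqn:affine}
	A(x) = (\lambda_1\iota(x_1) + c_1,\ \dots,\ \lambda_m\iota(x_m) + c_m).
\end{equation}
\end{lem}
\begin{proof}
The map $\varphi_A$ preserves $G_P$ and each $\xi_a$, and it sends $Z_a$ to $Z_a + \sum_b (Z_aA^b)\xi_b$. Hence
\[
	(\varphi_A)_*G - G = \sum_{a,b} \left(Z_aA^b + Z_bA^a\right) \xi_a \otimes \xi_b.
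\]
Let $Z: \R^k \to T_xX$ be the surjection sending the $a$th basis vector to $Z_a$. Then $\varphi_A$ is an isometry if and only if $E := dA \circ Z$ is skew-symmetric at every $x \in X$. If $A$ has the form (\ref{eqn:affine}) then $E$ is block diagonal, and each $3 \times 3$ block is a multiple of the corresponding block of the skew-symmetric matrix $d\theta \circ Z$. So $\varphi_A$ is an isometry.

Conversely, suppose that $E$ is skew-symmetric, and write $A = (A_1, \dots, A_m)$ with $A_i: X \to \R^3$. Since $\Pi$ is nondegenerate, $\ker Z = (\im d\theta)^\perp$. Therefore
\begin{equation}\label{eqn:tangent}
	\im dA = \im E = (\ker E)^\perp \subseteq (\ker Z)^\perp = \im d\theta.
\end{equation}

Fix $i$, and fix all variables other than $x_i$. The $i$th diagonal block of $E$ is a skew-symmetric $3 \times 3$ matrix that kills the normal vector of $\iota(\sphere^2)$ at $\iota(x_i)$. Such matrices form a line, which is spanned by the $i$th block of $d\theta \circ Z$. So $dA_i = \lambda_i\, d\iota$ on the $i$th sphere for some smooth function $\lambda_i$. Differentiating gives $d\lambda_i \wedge d\iota^j = 0$ for $j = 1,2,3$. As $\iota$ is an immersion, $\lambda_i$ is constant on this sphere. Thus $A_i = \lambda_i\iota(x_i) + c_i$, where $\lambda_i$ and $c_i$ are smooth functions of the other variables.

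Let $\lambda'$ and $c'$ be the derivatives of $\lambda_i$ and $c_i$ along any tangent vector in the other variables. By (\ref{eqn:tangent}), the vector field $v \mapsto \lambda'v + c'$ on $\R^3$ is everywhere tangent to $\iota(\sphere^2)$. A nontrivial flow of translations or homotheties cannot preserve a compact surface, so $\lambda' = 0$ and $c' = 0$. Hence $\lambda_i$ and $c_i$ are constant.
\end{proof}

Write $(\lambda, c, \sigma)$ for the isometry $\varphi_A \circ \sigma$, where $A$ is given by (\ref{eqn:affine}), each $c_i$ is taken modulo $\Z^3$, and $\sigma \in S_m$. These isometries are pairwise distinct and form a group
\[
	H \cong (\R \times \T^3)^m \rtimes S_m.
\]
We view $\Gamma \leq \Z^m \rtimes S_m$ as a subgroup of $H$ by setting $c = 0$.

\subsection{Step 2: Cutting out $H$}

\begin{lem}\label{lem:H}
The group $H \leq \Isom(M,g)$ is cut out by finitely many functions.
\end{lem}
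\begin{proof}
Let $\nu: M \to \overline M := M/\T^k = (\sphere^2 \times (\sphere^2)^3)^m$ be the quotient map. The manifold $\overline M$ embeds $S_m$-equivariantly in $(\R^{12})^m$, so there are finitely many $S_m$-invariant polynomials that separate the $S_m$-orbits in $\overline M$. Their pullbacks to $M$ are $H$-invariant. Let $\varphi$ be any isometry that preserves these pullbacks.

The points $z \in M$ for which $\nu(z)$ has trivial stabilizer in $S_m$ form a connected, dense, open set, because the complement is a finite union of submanifolds of codimension $8$. On this set there is a unique $\sigma(z) \in S_m$ with $\nu(\varphi(z)) = \sigma(z)\nu(z)$, and $\sigma(z)$ is locally constant. After composing $\varphi$ with a permutation, we may therefore assume that $\nu \circ \varphi = \nu$.

Now $\varphi$ preserves the gradient of every function pulled back from $\overline M$. Consider functions $f$ pulled back from the base of the $a$th Hopf fibration. By (\ref{eqn:cometric}), $\nabla f = G_P(df, \cdot)$. These gradients span the horizontal plane field of the $a$th Hopf fibration, so $\varphi$ preserves this plane field. As $\varphi$ covers the identity of $\overline M$, it preserves the horizontal lift $\widetilde V$ of every vector field $V$ on that base. The Hopf connection has nowhere zero curvature, so the fields
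\[
	[\widetilde V, \widetilde W] - \widetilde{[V,W]}
\]
are multiples of $\xi_a$ by functions on $\overline M$ that have no common zero. Hence $\varphi$ preserves $\xi_a$.

It follows that $\varphi$ commutes with $\T^k$, and so $\varphi(z) = A(\nu(z))\cdot z$ for a smooth map $A: \overline M \to \T^k$. Since $\varphi_*\widetilde V = \widetilde V + \sum_b (VA^b)\xi_b$, the map $A$ is constant along the base of each Hopf fibration. So $A$ is a function on $X$, and it lifts to $\R^k$ because $X$ is simply connected. By Lemma \ref{lem:gauge}, $\varphi \in H$.
\end{proof}

\subsection{Step 3: Cutting out $\Gamma$}

For each pair $(j,t)$ in (\ref{eqn:faces}), define a homomorphism
\[
	\rho_{j,t}: H \to \T^m \rtimes S_m, \qquad (\lambda, c, \sigma) \mapsto \left((t\lambda_i + c_i^j)_{i=1}^m,\ \sigma\right).
\]
The compact group $\T^m \rtimes S_m$ acts linearly on $P_m = (\sphere^3)^m \subseteq \C^{2m}$. Let $\mathrm{pr}_j: M = (\sphere^2 \times P_3)^m \to P_m$ be the projection that keeps the $j$th $3$-sphere of each factor. Over the $H$-invariant open set $(D_{j,t})^m \times P_k$, the map $\mathrm{pr}_j$ is $\rho_{j,t}$-equivariant, since $\iota^j \equiv t$ on $D_{j,t}$.

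\begin{lem}\label{lem:face}
For every closed subgroup $L \leq \T^m \rtimes S_m$, the group $\rho_{j,t}^{-1}(L) \leq \Isom(M,g)$ is cut out by finitely many functions.
\end{lem}
\begin{proof}
Since $L$ is compact, there are finitely many $L$-invariant real polynomials $f_1, \dots, f_n$ that separate the $L$-orbits in $P_m$. Some point of $P_m$ has trivial stabilizer in $\T^m \rtimes S_m$, namely any point whose coordinates lie on distinct Hopf circles. So an element of $\T^m \rtimes S_m$ preserves all of the $f_i$ if and only if it lies in $L$.

Let $\beta \not\equiv 0$ be a smooth function on $\sphere^2$ supported in $D_{j,t}$. The function $\beta(x_1)\cdots\beta(x_m)$ is $H$-invariant. Hence an element of $H$ preserves the functions
\[
	\beta(x_1)\cdots\beta(x_m) \cdot (f_i \circ \mathrm{pr}_j), \qquad 1 \leq i \leq n,
\]
if and only if its image under $\rho_{j,t}$ lies in $L$. Combine these with the functions of Lemma \ref{lem:H}.
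\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cut-out}]
By Lemma \ref{lem:face}, it suffices to write $\Gamma$ as a finite intersection of groups $\rho_{j,t}^{-1}(L)$.

Take $L = S_m$ for the first four pairs in (\ref{eqn:faces}). The pairs $(j,0)$ impose the condition $c = 0$, and then the pair $(3,1)$ imposes $\lambda \in \Z^m$. So these four groups intersect in $W := \Z^m \rtimes S_m$.

For the pair $(3,\sqrt 2)$, let $T_0 \leq \T^m$ be the subtorus that is the image of $\R\Gamma_0$, and take $L = T_0 \cdot \rho_{3,\sqrt 2}(\Gamma)$. This is a subgroup because $\Gamma$ normalizes $\Gamma_0$. It is closed because $\rho_{3,\sqrt 2}(\Gamma_0) \leq T_0$ and $\Gamma_0$ has finite index in $\Gamma$. For $\lambda \in \Z^m$, the point $\sqrt 2\lambda$ lies in $T_0$ if and only if $\sqrt 2\,\ell(\lambda) \in \Z$ for every homomorphism $\ell: \Z^m \to \Z$ vanishing on $\Gamma_0$. As $\sqrt 2$ is irrational, this means that $\lambda \in \Gamma_1$. Hence
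\[
	W \cap \rho_{3,\sqrt 2}^{-1}(L) = \Gamma_1 \cdot \Gamma.
\]

For the pair $(3, \frac 1N)$, take the finite group $L = \rho_{3,1/N}(\Gamma)$. Then
\[
	W \cap \rho_{3,1/N}^{-1}(L) = (N\Z^m) \cdot \Gamma.
\]

Both of these groups contain $\Gamma$. Conversely, suppose that $\lambda\gamma = \mu\gamma'$ with $\lambda \in \Gamma_1$, $\mu \in N\Z^m$, and $\gamma, \gamma' \in \Gamma$. Then $\lambda - \mu \in \Gamma \cap \Z^m = \Gamma_0$, and so
\[
	\mu \in \Gamma_1 \cap N\Z^m = N\Gamma_1 \subseteq \Gamma_0.
\]
Therefore $\mu\gamma' \in \Gamma$, and the intersection of all six groups is $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
We first embed $\Gamma$ in some $\Z^m \rtimes S_m$. If $\Gamma$ is finite, use its regular permutation representation. Otherwise $\Gamma$ has a normal subgroup $\Z^n$, with $n \geq 1$, whose quotient $F$ is finite. By the Kaloujnine--Krasner embedding theorem, $\Gamma$ embeds in the wreath product $(\Z^n)^F \rtimes F$. This is a subgroup of $\Z^m \rtimes S_m$ for $m = n\lvert F \rvert$.

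Now apply Proposition \ref{prop:cut-out} and then Lemma \ref{lem:warp}. The resulting manifold is a product of spheres of dimension at least $2$, so it is closed and simply connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signatures}]
Proposition \ref{prop:cut-out} with $m = 1$ gives a closed, simply connected $(M,g)$ of signature $(9,2)$ and finitely many functions that cut out a subgroup $\Z \leq \Isom(M,g)$.

There is also such an example of signature $(11,3)$. Give $\sphere^3$ the Lorentzian metric obtained from the round one by reversing the sign along the Hopf circles. On the product $M \times \sphere^3$, use the previous functions together with the four coordinates of $\sphere^3 \subseteq \R^4$. An isometry preserving these coordinates preserves every slice $M \times \{y\}$, hence also the orthogonal complement $T\sphere^3$ of the slices. So it has the form $\varphi \times \Id$, and the group cut out is again $\Z$.

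Apply Lemma \ref{lem:warp} to these two examples with all $d_i = 2$ and all $e_i = 1$. This gives the isometry group $\Z$ in some signatures $(p_0, 2)$ and $(p_1, 3)$. Adding constant functions to the list allows us to add a positive definite sphere and a negative definite sphere, or either one alone, of any dimensions at least $2$. We obtain every signature $(p,q)$ with $q \geq 2$ and $p \geq p_2 := \max(p_0, p_1) + 2$. Changing the sign of the metric exchanges $p$ and $q$, so the theorem holds with $n_0 = 2p_2$.
\end{proof}

\begin{rmk}
For $m = 1$ and $\Gamma = \Z$, the generator is the rotation $\varphi_\iota$. It turns the third Hopf circle by the angle $0$ over $D_{3,0}$ and by one full turn over $D_{3,1}$. This is why it remains an isometry after that circle action has been destroyed over both disks, although the flow $\varphi_{t\iota}$ does not.
\end{rmk}

\end{document}
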